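\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\begin{document}

\begin{center}
{\Large\bf Spontaneous Parity Violation In A Gauge Field Model On\\[1ex]
$SU(2)_L\times SU(2)_R\times U(1)_Y\times\pi_4(G_{YM})$}\\[3ex]
Claude. Autonomous unpublished manuscript
\end{center}

\centerline{Abstract}
{\it We construct a three-generation left-right symmetric model whose Higgs
potential is the Yang-Mills functional on $\pi_4(G_{YM})=Z_2\oplus Z_2$, with
no constants inserted between its terms, and we find its global minima. The
vacuum can favour one Higgs doublet over the other only if the metric weighs
antisymmetric two-forms more than three times as heavily as symmetric ones,
and this threshold is sharp. Above it, for the observed fermion masses and
mixings, there are parity symmetric geometries with exactly two vacua. They
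are mirror images, leave only $U(1)_{em}$ unbroken and have no massless
physical scalar. The ratio $v_L/v_R$ can be arbitrarily small, and a sum rule
fixes the Dirac neutrino mass. We also exclude charge breaking for the general
doublet left-right potential whenever its doublet quartic form is indefinite.}

\section{Introduction}

Guo and collaborators proposed to gauge the fourth homotopy group of a
Yang-Mills group $G_{YM}$ together with the group itself \cite{guo}. In
Sitarz's calculus on finite groups \cite{sitarz}, the new components of the
connection are Higgs fields. Chen, Guo, Teng and Wu \cite{cgtw} applied this to
the left-right symmetric model \cite{lr} and obtained a bidoublet and two
doublets from the three directions of $Z_2\oplus Z_2$. They put six
normalization constants into the Lagrangian by hand, used one Yukawa coupling,
and referred to the phenomenological analysis \cite{senj} for the vacuum. It
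remained to be seen whether the geometry itself breaks parity.

This question has proved difficult in other forms of non-commutative geometry.
Iochum and Sch\"ucker \cite{is} found parity unbroken in a Connes-Lott model
and asked whether other schemes could break it. Girelli \cite{girelli} extended
their negative result to almost commutative models with a Hermitian vacuum mass
matrix. Okumura's model on $M_4\times Z_4$ \cite{oku} omits the left-handed
triplet, so its Higgs sector is asymmetric from the start. Konisi et al.\
\cite{konisi} derived a symmetric potential on $M_4\times Z_2\times Z_2$ and
left the search for an asymmetric vacuum open. In the spectral Pati-Salam model
\cite{ccvs}, the analysis of \cite{karimi} finds pseudo-Goldstone bosons at the
vacua of interest. The closest positive result is due to Macesanu and Wali
\cite{mw}, whose restricted triplet potentials on a two-sheeted spacetime allow
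the desired breaking pattern. We know of no proof that a parity symmetric
potential of such geometric origin has an asymmetric \emph{global} minimum with
realistic fermion masses.

The distinction between a stationary point and the vacuum matters even for
freely chosen potentials. In the triplet and the alternative left-right models
a good vacuum imposes many conditions on the couplings
\cite{dev,chauhan,frank}. For the doublet model, conditions for boundedness
from below were studied in \cite{kannike}.

In this paper we give such a proof. We remove the normalization constants of
\cite{cgtw} and include family matrices in the connection, as Connes and Lott do
\cite{cl}. We fill the empty third fermion sector of \cite{cgtw} with neutral
singlets. The field content is then that of Akhmedov, Lindner, Schnapka and
Valle \cite{alsv}, who obtained parity breaking and a linear seesaw from
four-fermion interactions. Apart from the family matrices, the shape of our
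potential depends on two numbers $t$ and $\epsilon$ of the metric. We show the
following at tree level.
\begin{enumerate}
\item For $t>2$ every isolated minimum conserves electric charge. The argument
covers the general renormalizable potential of these fields (Theorem 1).
\item For $t<2$ every vacuum has $v_L=v_R$. With the assignment of \cite{cgtw}
and no inserted constants, no value of $t$ gives both $v_L\ne v_R$ and a
nonzero bidoublet (Theorem 2).
\item With three generations and a heavy top quark the obstruction disappears.
For the observed masses, every $t$ between $2.5$ and $10$ admits a realistic
asymmetric vacuum, unique up to gauge transformations and parity (Theorem 3).
\end{enumerate}

Section 2 fixes the calculus and section 3 derives the Lagrangian. Section 4
treats symmetry breaking for arbitrary family matrices, and section 5 the case
of three generations. Section 6 contains the conclusions.

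\section{Differential Calculus on $Z_2\oplus Z_2$}

We use the calculus of \cite{sitarz,cgtw}. Let $h_0$ be the identity of the
group, $h_1,h_2$ its generators and $h_3=h_1h_2$. Write
$h_ih_j=h_{i\cdot j}$ and $R_if(h)=f(hh_i)$. The basic one-forms
$\chi^1,\chi^2,\chi^3$ anticommute with $dx^\mu$. With $\chi=\sum_i\chi^i$ they
obey
\begin{equation}\label{calc}
\chi^if=(R_if)\chi^i,\qquad df=f\chi-\chi f,\qquad
d\chi^k=-\chi\chi^k-\chi^k\chi+\sum_{i\cdot j=k}\chi^i\chi^j .
\end{equation}
All sums over $i,j$ run from 1 to 3. We write a connection as
$A=A_\mu dx^\mu+\sum_i(1-X_i)\chi^i$ and put $X_0=1$. Then (\ref{calc}) gives
\begin{gather}
dA+A^2=\tfrac12F_{\mu\nu}dx^\mu dx^\nu+\sum_iD_\mu X_i\,\chi^idx^\mu
+\sum_{i,j}F_{ij}\chi^i\chi^j,\nonumber\\
D_\mu X_i=\partial_\mu X_i+A_\mu X_i-X_iR_iA_\mu,\qquad
F_{ij}=X_i\,R_iX_j-X_{i\cdot j}.\label{curv}
\end{gather}

The metric is that of \cite{cgtw}. The $\chi^i$ are orthogonal, with squared
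lengths $\eta_1=\eta_2=\eta>0$ and $\eta_3=\eta'>0$, and the product of
two-forms contains two constants $a,b$. With $\|Z\|^2=\Tr Z^\dagger Z$, the
Euclidean Yang-Mills density is
\begin{equation}\label{YM}
g_0^2{\cal L}_{YM-H}=\tfrac12\|F_{\mu\nu}\|^2+\sum_i\eta_i\|D_\mu X_i\|^2
+\sum_{i,j}\eta_i\eta_j\big(a\|F_{ij}\|^2+b\re\Tr F_{ij}F_{ji}^\dagger\big).
\end{equation}
The symmetric part of $F_{ij}$ has weight $a+b$ and the antisymmetric part has
weight $a-b$. We take both positive and define
\begin{equation}
\epsilon=\frac{\eta'}{\eta},\qquad t=\frac{a}{a+b}.
\end{equation}
The ratio of the two weights is $(a-b)/(a+b)=2t-1$. It exceeds three exactly
when $t>2$. The ordinary tensor product metric, $b=0$, has $t=1$.

\section{Gauge Theory}

Let $G_{YM}=SU(2)_L\times SU(2)_R\times U(1)_Y$, where $Y=B-L$. Colour is a
spectator, since $\pi_4(SU(3))=0$. The Higgs fields are a bidoublet $\Phi$ with
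$Y=0$ and doublets
\[
\Delta_L=(l_1,l_2)^T,\qquad\Delta_R=(r_1,r_2)^T
\]
with $Y=-1$, the conjugates of those in \cite{cgtw}. We write
$\tilde\Phi=\tau_2\Phi^*\tau_2$, $x=\Delta_L^\dagger\Delta_L$ and
$y=\Delta_R^\dagger\Delta_R$. In a vacuum $v_L/v_R=\sqrt{x/y}$.

The family space is ${\cal F}={\cal F}_q\oplus\mathbb C^n$, for quarks and $n$
lepton generations. Let $\iota:\mathbb C^n\to{\cal F}$ be the inclusion. Let
$U\ne\pm D$ be block diagonal Hermitian matrices on $\cal F$. A subscript
$\ell$ denotes a lepton block. The fermions are $\Psi=(L,R,N)$, where $L$ and
$R$ take values in $\mathbb C^2\otimes{\cal F}$ and $N$ consists of $n$
Majorana singlets. Put
\[
K_L=\Delta_L\otimes\iota,\qquad K_R=\Delta_R\otimes\iota,\qquad
C=\Phi\otimes U+\tilde\Phi\otimes D,
\]
\begin{equation}\label{assign}
X_1=\begin{pmatrix}0&0&K_L\\0&0&0\\K_L^\dagger&0&0\end{pmatrix},\quad
X_2=\begin{pmatrix}0&0&0\\0&0&K_R\\0&K_R^\dagger&0\end{pmatrix},\quad
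X_3=\begin{pmatrix}0&C&0\\C^\dagger&0&0\\0&0&0\end{pmatrix}.
\end{equation}

To place these fields on $\pi_4(G_{YM})$, choose a gauge transformation $g_h$
in each class $h$. Let $\Psi(h)$ and $A_\mu(h)$ be the transforms of $\Psi$ and
$A_\mu$ by $g_h$, and let $X_i(h)=g_hX_ig_{hh_i}^{-1}$. Then
\[
F_{ij}(h)=g_h(X_iX_j-X_{i\cdot j})g_{hh_ih_j}^{-1},
\]
and the other components of the curvature transform in the same way. So
(\ref{YM}) depends neither on $h$ nor on the representatives, and we may
compute with (\ref{assign}).

Let $T=\re\Tr K_L^\dagger CK_R$. The diagonal component $F_{11}=X_1^2-1$ gives
\[
\|F_{11}\|^2=2\|K_L^\dagger K_L\|^2-4\|K_L\|^2+\text{const}.
\]
For $F_{22}$ and $F_{33}$, replace $K_L$ by $K_R$ and $C$. The nonzero blocks
of $F_{12}=F_{21}^\dagger$ are $K_LK_R^\dagger-C$ and $-C^\dagger$, so
\[
\re\Tr F_{12}F_{21}^\dagger=2\|C\|^2-2T,\qquad
\|F_{12}\|^2=\|K_LK_R^\dagger\|^2+2\|C\|^2-2T .
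\]
For $F_{13}$ and $F_{23}$, replace the pair $(K_LK_R^\dagger,C)$ by
$(K_L^\dagger C,K_R)$ and $(CK_R,K_L)$. Up to a constant, the last sum in
(\ref{YM}) is therefore $2(a+b)\eta^2V$, where
\begin{align}
V={}&n(x^2+y^2+txy)-2n(1-\epsilon)(x+y)
+\epsilon^2\|C^\dagger C\|^2+2(1-\epsilon^2)\|C\|^2\nonumber\\
&+\epsilon t\big(\|K_L^\dagger C\|^2+\|CK_R\|^2\big)-2(1+2\epsilon)T.
\label{V}
\end{align}
The fermions have their usual kinetic terms and the coupling
\begin{equation}\label{yuk}
{\cal L}_Y=-\lambda\bar\Psi(X_1+X_2+X_3)\Psi .
\end{equation}

The whole Lagrangian is invariant under parity, which exchanges left and right
and sends $\Phi$ to $\Phi^\dagger$. Since $U\ne\pm D$, the map $\Phi\mapsto C$
is injective. The scalar kinetic terms and the quartic part of $V$ are thus
positive definite, and $V$ attains its minimum. By a \emph{vacuum} we always
mean a global minimum.

We call ${\cal F}=\mathbb C$, $n=1$, $U=1$, $D=0$ the \emph{minimal
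assignment}. After the fields are rescaled it gives the potential of
\cite{cgtw}, with their constants at the values $N_1=N_1'=(a+b)N=(a+b)N'$
dictated by (\ref{YM}).

\section{Symmetry Breaking}

A gauge transformation brings the bidoublet to the form
$\Phi=\diag(z_1,z_2^*)$. We call a configuration \emph{aligned} if this can be
done with $l_2=r_2=0$. An aligned configuration is invariant under the group
$U(1)_{em}$ generated by $T_{3L}+T_{3R}+Y/2$. A diagonal $\Phi$ with
$l_1=r_1=0$ is also aligned: apply $i\tau_2$ in both factors $SU(2)$, which
exchanges the two entries of $\Phi$.

Our first result does not use the geometry. Invariance under $U(1)_Y$ requires
as many doublets as conjugate doublets in each term of a potential. So every
gauge invariant potential of degree four has the form
\begin{equation}\label{gen}
V_0(\Phi)+\psi^\dagger H(\Phi)\psi+f(x,y),\qquad
f=\rho_Lx^2+\rho_Ry^2+\rho_3xy,
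\end{equation}
where $\psi=(\Delta_L,\Delta_R)$ and $H$ is a Hermitian $4\times4$ matrix.
Neither parity nor CP is assumed here.

\noindent{\bf Theorem 1.} {\it Suppose $\rho_3^2>4\rho_L\rho_R$. A local
minimum of (\ref{gen}) is either aligned, or lies on a curve with aligned
endpoints along which $\Phi$, $x$, $y$ and the potential are constant. A local
minimum which is strict modulo gauge transformations is aligned.}

\noindent{\it Proof.} Take $\Phi$ diagonal. It is fixed by $T_{3L}+T_{3R}$, so
$H(\Phi)$ does not mix $\psi_1=(l_1,r_1)$ with $\psi_2=(l_2,r_2)$. If one of
these vanishes we are done. Otherwise replace $\psi_j$ by $\sqrt{c_j}\psi_j$
and put $v_j=(|l_j|^2,|r_j|^2)$. The potential becomes $f(c_1v_1+c_2v_2)$ plus
an affine function of $(c_1,c_2)$, and has a local minimum at $(1,1)$.

The form $f$ is indefinite, so $v_1$ and $v_2$ cannot be linearly independent.
Thus $v_2=\kappa v_1$ with $\kappa>0$. On the segment
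$c_1+\kappa c_2=1+\kappa$, $c_j\ge0$, the values of $x$ and $y$ are fixed. The
potential is affine there and has an interior local minimum, so it is constant.
One endpoint has $\psi_2=0$ and the other has $\psi_1=0$.

If the minimum is strict modulo gauge transformations, a piece of this curve
lies in its orbit. Parametrize the curve by $c_1=(1+\kappa)\cos^2\varphi$.
Every invariant polynomial is analytic in $\varphi$ and constant on that piece,
hence on the whole curve. Invariant polynomials separate the orbits of a
compact group, so the aligned endpoints lie in the same orbit. \hfill$\Box$

Thus one inequality among three couplings excludes isolated charge breaking
minima, even metastable ones. In contrast with the known theorem for two Higgs
doublets \cite{fsb}, no neutral minimum has to be assumed.

We return to (\ref{V}), for which the inequality reads $t>2$. For diagonal
$\Phi$ we have $C=\diag(M,M'^\dagger)$, where
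\[
M=z_1U+z_2D,\qquad M'=z_2U+z_1D .
\]
The second line of (\ref{V}) becomes
\begin{equation}\label{mixed}
\epsilon t\big(|\psi_1|^2\|M_\ell\|^2+|\psi_2|^2\|M'_\ell\|^2\big)
-2(1+2\epsilon)\re\big(l_1^*r_1\Tr M_\ell+l_2^*r_2\Tr M_\ell'^\dagger\big).
\end{equation}
For an aligned configuration put $u=x+y$ and $w=l_1r_1^*$. These take all
values with $|w|\le u/2$, and the inequality is strict exactly when $x\ne y$.
We get
\begin{align}
V={}&nu^2-2nuu_*+n(t-2)|w|^2-2(1+2\epsilon)\re(w^*\Tr M_\ell)\nonumber\\
&+\epsilon^2\big(\|M^\dagger M\|^2+\|M'^\dagger M'\|^2\big)
+2(1-\epsilon^2)\big(\|M\|^2+\|M'\|^2\big),\label{Val}
\end{align}
where $u_*=1-\epsilon-\epsilon t\|M_\ell\|^2/(2n)$. For $t>2$ and $\epsilon<1$
we complete the squares:
\begin{equation}\label{sq}
V=n(u-u_*)^2+n(t-2)|w-w_*|^2+2(1-\epsilon^2)V_2(z)+\epsilon^2V_4(z)
-n(1-\epsilon)^2 .
\end{equation}
Here
\begin{gather}
V_2=\|M\|^2+\|M'\|^2+\gamma\|M_\ell\|^2-\omega|\Tr M_\ell|^2,\nonumber\\
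V_4=\|M^\dagger M\|^2+\|M'^\dagger M'\|^2-\frac{t^2}{4n}\|M_\ell\|^4,
\label{V24}\\
w_*=\frac{(1+2\epsilon)\Tr M_\ell}{n(t-2)},\qquad
\gamma=\frac{\epsilon t}{2(1+\epsilon)},\qquad
\omega=\frac{(1+2\epsilon)^2}{2n(t-2)(1-\epsilon^2)}.\nonumber
\end{gather}

\noindent{\bf Theorem 2.} {\it (i) For any $U$, $D$ and $\epsilon$, every
vacuum has $x=y$ if $t<2$, and some vacuum has $x=y$ if $t=2$.

(ii) For the minimal assignment and any $t$ and $\epsilon$, every vacuum has
$x=y$ or $\Phi=0$.}

\noindent{\it Proof.} (i) We have
\[
x^2+y^2+txy=\tfrac14(2+t)(x+y)^2+\tfrac14(2-t)(x-y)^2 .
\]
Replace both $|l_j|$ and $|r_j|$ by $|\psi_j|/\sqrt2$, and choose the phases to
minimize (\ref{mixed}). This keeps $x+y$ fixed, does not increase
(\ref{mixed}), and makes $x=y$. It lowers $V$ strictly if $t<2$ and $x\ne y$.

(ii) Take a vacuum with $x\ne y$, so that $t\ge2$. We may assume it aligned,
without changing the orbit of $\Phi$ or losing $x\ne y$. For $t>2$ this is
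Theorem 1. For $t=2$, if both $\psi_j$ are nonzero, rescale them at fixed
$x+y$. The potential is again affine and hence constant, so we can move all the
weight to a component with $|l_j|\ne|r_j|$.

Now $u$ and $w$ can be varied freely in (\ref{Val}), where $M=M_\ell=z_1$ and
$M'=z_2$. Hence $u_*=u>0$, which forces $\epsilon<1$ and then $z_2=0$. If
$t=2$, stationarity in $w$ gives $z_1=0$. If $t>2$, then $z$ is a local minimum
of $2(1-\epsilon^2)V_2+\epsilon^2V_4$. Since $V_4=(1-t^2/4)|z_1|^4$, this
function is strictly concave in $|z_1|^2$, and again $z_1=0$. \hfill$\Box$

Part (i) is the geometric form of the familiar condition on the doublet quartic
couplings \cite{lr,senj}. Part (ii) shows that the constants of \cite{cgtw}
cannot simply be dropped. Without them, the condition $t>2$ which breaks parity
also makes the effective quartic coupling $V_4$ negative. Quarks, however,
contribute only to the positive terms of $V_4$. We now use this.

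\section{Three Generations}

Take $n=3$ and
\[
U=(M_u\otimes1_3)\oplus\nu,\qquad D=(M_d\otimes1_3)\oplus M_e,\qquad
\nu=m\hat\nu,
\]
where $1_3$ acts on colour. The matrices $M_u,M_d,M_e$ are positive definite
and Hermitian, in units in which the largest eigenvalue of $M_u$ is 1. The
matrix $\hat\nu$ is diagonal and nonnegative, with trace 1. These are the given
data, while $m$ will be determined. Put
\[
\theta=\Tr M_uM_d,\qquad\tau=\Tr M_e,\qquad s=\tau/\theta .
\]
With $\delta=1/30$ we assume
\begin{equation}\label{hyp}
\|M_u\|^2\le1+\delta^2,\qquad\|M_d\|\le\delta,\qquad s\le\tfrac34,\qquad
2+s^2\le t\le10 .
\end{equation}
The running masses at $M_Z$ are $m_t\approx172$, $m_b\approx2.9$,
$m_c\approx0.62$ and $m_\tau+m_\mu\approx1.85$ GeV \cite{xzz}. With the
observed quark mixing they give $\|M_d\|\approx\theta\approx0.017$ and
$s\approx0.64$. So (\ref{hyp}) holds for $2.5\le t\le10$.

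We look for a vacuum of the form
\begin{equation}\label{vac}
\Phi=\diag(k,0),\qquad\Delta_L=(\sqrt x,0)^T,\qquad\Delta_R=(\sqrt y,0)^T,
\qquad k>0,\quad x\ne y .
\end{equation}
Put $p=\epsilon^2k^2/(1-\epsilon^2)$. We work in the box
\begin{equation}\label{box}
\frac s3\le m\le\frac{8s}9,\qquad\frac45\le\epsilon\le1,\qquad
0\le p\le p_0=\frac{\min(1,t-2)}{100},
\end{equation}
and use the abbreviations
\begin{align*}
S&=\Tr(U^2+D^2), & q_1&=\Tr(U^4+D^4)-\tfrac{t^2}{12}\|\nu\|^4,\\
P&=2\Tr UD, & q_2&=\Tr(U^3D+D^3U)-\tfrac{t^2}{12}\|\nu\|^2\Tr\nu M_e,\\
&& q_3&=2\Tr U^2D^2-\tfrac{t^2}{12}\|\nu\|^2\|M_e\|^2,\\
{\cal A}&=S+\gamma\|\nu\|^2+pq_1, & {\cal B}&=P+\gamma\Tr\nu M_e+pq_2 .
\end{align*}

\noindent{\bf Theorem 3.} {\it Assume (\ref{hyp}).

(i) Let $(m,\epsilon,p)$ lie in (\ref{box}), with $\epsilon<1$ and $p>0$. Then
$V$ has a vacuum (\ref{vac}) if and only if
\begin{equation}\label{eqs}
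(1+2\epsilon)^2m^2=6(t-2)(1-\epsilon^2){\cal A},\qquad m{\cal B}=\tau{\cal A}.
\end{equation}
In that case the vacua form exactly two gauge orbits, exchanged by parity. They
have $xy>0$, the unbroken symmetry is $U(1)_{em}$, and all ten physical scalars
have positive squared mass.

(ii) For every $\xi$ with $0<\xi\le1/10$ there is such a solution with
$v_L/v_R=\xi$. The same holds if $\xi$ is a continuous function of $m$ with
values in this range.}

\noindent{\it Proof.} {\it Step 1: bounds.} In the box, (\ref{hyp}) gives
\begin{gather*}
\theta<0.034,\qquad\|M_e\|\le\tau<0.026,\qquad\|\nu\|\le m\le\tfrac23,\qquad
\tau/m\le3\theta<\tfrac19,\\
0\le\Tr\nu M_e\le m\tau\le\tfrac12\theta,\qquad\gamma\le\tfrac52,\qquad
\tfrac{t^2}{12}\|\nu\|^2<3.71 .
\end{gather*}
The eigenvalues of $U$ and $D$ lie in $[0,1]$. Therefore
\[
3\le\Tr(U^4+D^4)\le S\le3.46,\qquad 0\le\Tr(U^3D+D^3U)\le P,\qquad
6\theta\le P\le7\theta .
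\]
It follows that $0<q_1\le3.46$, $|q_2|\le7\theta$ and $q_3>-0.01$, and so
\begin{equation}\label{AB}
3\le{\cal A}\le4.7,\qquad5.9\,\theta\le{\cal B}\le8.4\,\theta .
\end{equation}

{\it Step 2: an exact expansion.} Put $z=k\zeta$. The terms $V_2$ and $V_4$ in
(\ref{sq}) combine to $2(1-\epsilon^2)k^2W(\zeta)$, where
$W=V_2+\frac p2V_4$. Let
\[
\alpha=|\zeta_1|^2-1,\qquad\beta=|\zeta_2|^2,\qquad
\sigma=2\re\zeta_1^*\zeta_2 .
\]
With $M$ and $M'$ evaluated at $\zeta$, define
\begin{align*}
E&=M^\dagger M-U^2=\alpha U^2+\beta D^2+\zeta_1^*\zeta_2UD+\zeta_1\zeta_2^*DU,\\
E'&=M'^\dagger M'-D^2=\alpha D^2+\beta U^2+\zeta_1^*\zeta_2DU
+\zeta_1\zeta_2^*UD,\\
e&=\|M_\ell\|^2-\|\nu\|^2=\alpha\|\nu\|^2+\beta\|M_e\|^2+\sigma\Tr\nu M_e .
\end{align*}
Substitution in (\ref{V24}) gives the identity
\begin{equation}\label{exp}
W(\zeta)-W(1,0)=({\cal A}-\omega m^2)\alpha+({\cal B}-\omega m\tau)\sigma
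+\Lambda\beta+\tfrac p2Q,
\end{equation}
where
\[
\Lambda=S+\gamma\|M_e\|^2+pq_3-\omega\tau^2,\qquad
Q=\|E\|^2+\|E'\|^2-\tfrac{t^2}{12}e^2 .
\]
If (\ref{vac}) is a vacuum, then $u$ and $w$ can be varied freely, so $W$ is
stationary at $(1,0)$. There $\alpha$ and $\sigma$ are independent first order
quantities, while $\beta$ and $Q$ are of second order. Hence
${\cal A}=\omega m^2$ and ${\cal B}=\omega m\tau$, which is (\ref{eqs}). In
Steps 3 to 5 we assume (\ref{eqs}).

{\it Step 3: a global inequality.} We now have
$\omega\tau^2={\cal A}(\tau/m)^2<4.7/81$, so $\Lambda>2.9$. To bound $Q$, let
$f_t$ be a unit vector with $M_uf_t=f_t$, and put
$d_j=f_t^\dagger M_d^jf_t\in[0,\delta^j]$ for $j=1,2$. For each of the three
colours, the diagonal entries of $E$ and $E'$ along $f_t$ are
\[
\alpha+d_2\beta+d_1\sigma\qquad\text{and}\qquad\beta+d_2\alpha+d_1\sigma .
\]
Let $Z$ be the Euclidean length of this pair, so that
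$\|E\|^2+\|E'\|^2\ge3Z^2$. With $\rho=\sqrt{\alpha^2+\beta^2}$ we have
\[
|\sigma|\le2\sqrt{\beta(1+\alpha)}\le2\sqrt\beta+\beta+|\alpha|
\le2\sqrt\beta+\sqrt2\rho .
\]
The triangle inequality then gives
\begin{equation}\label{Z}
Z\ge(1-\delta^2)\rho-\sqrt2\,\delta|\sigma|\ge0.93\rho-0.1\sqrt\beta .
\end{equation}
For the lepton term,
\[
|e|\le(m^2+\tau^2+\sqrt2m\tau)\rho+2m\tau\sqrt\beta
\le0.47\rho+0.035\sqrt\beta .
\]
By (\ref{Z}) and $t\le10$, this implies $t|e|/6\le0.85Z+0.15\sqrt\beta$. By
convexity $(te/6)^2\le0.85Z^2+0.15\beta$, and therefore
\[
Q\ge3\big(Z^2-(te/6)^2\big)\ge0.45(Z^2-\beta).
\]
Also (\ref{Z}) gives $(0.93\rho)^2\le1.01(Z^2+\beta)$. Inserting these bounds
in (\ref{exp}), we obtain for all $\zeta\in\mathbb C^2$
\begin{equation}\label{key}
W(\zeta)-W(1,0)\ge\beta+0.225\,p\,(Z^2+\beta)
\ge|\zeta_2|^2+\frac p6\big(|\zeta_1|^2-1\big)^2 .
\end{equation}

{\it Step 4: all the vacua.} At $z=(k,0)$ the first equation of (\ref{eqs})
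gives
\begin{equation}\label{w0}
w_*^2=\frac{2(1-\epsilon^2){\cal A}k^2}{3(t-2)},\qquad
\frac{w_*}{u_*}=\Xi,
\end{equation}
where
\[
\Xi(m,\epsilon,p)=\frac{1+\epsilon}{\epsilon}
\sqrt{\frac{2p{\cal A}}{3(t-2)}}\;
\Big(1-\frac{(1+\epsilon)tp\|\nu\|^2}{6\epsilon}\Big)^{-1}.
\]
The last bracket equals $u_*/(1-\epsilon)$ and lies in $[0.98,1]$. So $u_*>0$
and
\[
\Xi\le\frac{2.25}{0.98}\sqrt{\frac{9.4}{300}}<\frac12 .
\]
Both squares in (\ref{sq}) can therefore vanish at the minimum of $W$. By
(\ref{key}), the minima of $V$ among aligned configurations are exactly those
with
\[
|z_1|=k,\qquad z_2=0,\qquad u=u_*,\qquad w=w_* .
\]
The equations $x+y=u_*$ and $xy=|w_*|^2$ have two solutions, exchanged by
$x\leftrightarrow y$, with $x,y$ positive and distinct. A gauge transformation
makes $l_1$ and $r_1$ positive, and then $w=w_*$ forces $z_1=k$. This gives two
orbits of the form (\ref{vac}). Since both doublets are nonzero, the only
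unbroken generator is the electric charge.

By Theorem 1 some vacuum is aligned, so these two orbits consist of vacua. A
vacuum which is not aligned would give two aligned vacua with the same diagonal
$\Phi$, one with $\psi_2=0$ and one with $\psi_1=0$. The first requires
$|z_1|=k$ and the second requires $z_1=0$. So there are no other vacua.

{\it Step 5: scalar masses.} The Hessian does not mix neutral and charged
fields. In the neutral sector fix the gauge by $l_1,r_1>0$. Since $x\ne y$, the
real numbers $u,w$ and the complex numbers $z_1,z_2$ are local coordinates. By
(\ref{sq}) and (\ref{key}), a null vector of the Hessian has
$\delta z_2=\re\delta z_1=0$ and $\delta(u-u_*)=\delta(w-w_*)=0$. As $w$ is
real, the last condition gives $\delta z_1=0$, and then the whole vector
vanishes. So the six neutral scalars are massive.

In the charged sector the off-diagonal entries of $\Phi$ can be gauged away,
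since $k\ne0$. By (\ref{V}), (\ref{mixed}), $u=u_*$ and $w=w_*$, the remaining
quadratic form is
\[
3(t-2)\Big[(y-j)|l_2|^2+(x-j)|r_2|^2
-\frac{2\tau}m\sqrt{xy}\,\re l_2^*r_2\Big],
\quad j=\frac{\epsilon tk^2(\|\nu\|^2-\|M_e\|^2)}{3(t-2)} .
\]
From (\ref{w0}) and $x,y\le1-\epsilon$ we get
\begin{equation}\label{xmin}
\min(x,y)\ge\frac{2(1+\epsilon){\cal A}k^2}{3(t-2)} .
\end{equation}
Hence $j/\min(x,y)\le\gamma\|\nu\|^2/{\cal A}<1/2$. The square bracket is at
least $(\frac12-\frac19)(y|l_2|^2+x|r_2|^2)$, so the four real charged scalars
are massive too. This proves (i).

{\it Step 6: existence.} We use the Poincar\'e-Miranda theorem \cite{miranda}.
It states that a continuous map from a box in $\mathbb R^3$ to $\mathbb R^3$
has a zero if, for each $i$, its $i$th component is negative on the lower
$i$th face and positive on the upper one. On (\ref{box}) take the components
\[
m{\cal B}-\tau{\cal A},\qquad
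(1+2\epsilon)^2m^2-6(t-2)(1-\epsilon^2){\cal A},\qquad
\Xi-\frac{\xi}{1+\xi^2}.
\]
Their signs follow from (\ref{AB}).
\begin{itemize}
\item The first is at most $(2.8-3)\tau$ at $m=s/3$, and at least
$(5.2-4.7)\tau$ at $m=8s/9$.
\item The second is at most $(5.35-6.48)s^2$ at $\epsilon=4/5$, because
$t-2\ge s^2$. It is positive at $\epsilon=1$.
\item The third is negative at $p=0$. At $p=p_0$ we have $p/(t-2)\ge1/800$, so
$\Xi\ge1/10$ and it is positive.
\end{itemize}
So there is a common zero, and it has $\epsilon<1$ and $p>0$. By (i) and
(\ref{w0}) its vacua satisfy $\sqrt{xy}/(x+y)=\xi/(1+\xi^2)$. The one with
$x<y$ has $\sqrt{x/y}=\xi$. \hfill$\Box$

Since (\ref{hyp}) allows $s$ to be arbitrarily small, such vacua occur for $t$
arbitrarily close to 2. The threshold of Theorem 2 is therefore sharp.

We next read off the fermion masses from (\ref{yuk}). With $\lambda k=m_t$, the
charged fermion mass matrices are $m_tM_u$, $m_tM_d$ and $m_tM_e$. They have
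the prescribed eigenvalues and quark mixing, including the CP phase. The quark
matrices are positive, and parity forbids a QCD vacuum angle, so the strong CP
phase vanishes at tree level. This is the mechanism of \cite{strong}. The real
vacuum which it needs is here a consequence of Theorem 3.

In the basis $(\nu_L,\nu_R^c,N)$ the neutral fermions have the mass matrix
\[
\lambda\begin{pmatrix}0&k\nu&\sqrt x\\k\nu&0&\sqrt y\\
\sqrt x&\sqrt y&0\end{pmatrix},
\]
which is of the linear seesaw form \cite{alsv}. By (\ref{xmin}),
$k\le\frac32\sqrt x=\frac32\xi\sqrt y$. Eliminating the heavy states gives
\begin{equation}\label{seesaw}
m_\nu=-2\xi\,m\,m_t\,\hat\nu\,\big(1+O(\xi^2)\big).
\end{equation}
The eigenvectors of $M_e$ are unrestricted, so the lepton mixing is arbitrary.
The mass ratios are those of $\hat\nu$. To obtain a given sum $\Sigma_\nu$ of
the light masses, to the accuracy of (\ref{seesaw}), take
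$\xi=\Sigma_\nu/(2mm_t)$ in Theorem 3(ii).

The second equation of (\ref{eqs}) is a sum rule for the Dirac neutrino mass
matrix $m_D=m_t\nu$:
\begin{equation}
\Tr m_D=m_t\,\frac{\tau{\cal A}}{\cal B},\qquad
\tfrac13\,s\,m_t\le\Tr m_D\le\tfrac89\,s\,m_t .
\end{equation}
Its scale is $m_tm_\tau/m_b$. For the masses quoted above and
$\Sigma_\nu=0.06$ eV, our solutions have
$3\times10^{-13}<v_L/v_R<9\times10^{-13}$.

The constants $g_0$, $\eta$ and $a+b$ are still free at fixed $t$ and
$\epsilon$. Squared vector masses are proportional to $\eta$ and squared scalar
masses to $(a+b)\eta$. So these constants can be used to fit $g_L=g_R$, $M_W$
and the lightest scalar mass. The single trace in (\ref{YM}) gives
$\sin^2\theta_W=\Tr T_{3L}^2/\Tr Q_{em}^2=3/8$, as in grand unification. An
additional kinetic term for $U(1)_Y$ lowers this value and does not affect $V$.

Finally, the breaking pattern persists under every sufficiently small gauge
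invariant perturbation of $V$ of degree at most four. The quartic part of $V$
is positive definite, so the perturbed vacua stay in a compact set and approach
the two orbits found above. They therefore have $\Phi\ne0$, $xy>0$ and
$x\ne y$. By continuity their Hessians keep ten positive eigenvalues and their
orbits have dimension at least six. This accounts for all sixteen real scalars,
so the minima are strict modulo gauge transformations. By Theorem 1 they
preserve $U(1)_{em}$.

\section{Conclusions}

The Yang-Mills functional on $\pi_4(G_{YM})$ can break parity spontaneously,
without separate constants for the terms of the potential. Two things make this
possible. The metric on two-forms must have $b<-a/2$, which excludes the tensor
product metric. The effective quartic coupling must also be kept positive,
which fails for the original assignment and is achieved by the top quark. The
asymmetric vacuum is then the global minimum and accommodates the observed
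fermion masses and mixings. This does not conflict with \cite{is,girelli}. Our
calculus is not derived from a real spectral triple, and the full mass matrix
between left- and right-handed fermions, singlets included, is not Hermitian
when $v_L\ne v_R$.

All our results are at tree level. A small $v_L/v_R$ requires a tuning of
$\epsilon$, so the hierarchy is accommodated but not explained. The breaking
pattern is stable under small changes of all scalar couplings, but we do not
claim that the relations among them in (\ref{V}) survive renormalization. In
particular, a precise value of $v_R$ from the sum rule would require running
the fermion masses to that scale.

\end{document}
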